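# The Leclerc–Miyachi formulas, one runner at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leclerc and Miyachi expressed both canonical bases of the level one Fock space of $U_v(\widehat{\mathfrak{sl}}_n)$, on Rouquier blocks, as products of Schur functions. We give a short proof directly from the definition of the bar involution. It rests on one observation: a fully occupied abacus runner commutes, up to a power of $-v$, with every bead within its range.

## 1. The theorem

Fix $n\ge2$ and $w\ge1$, and let $K=\mathbb C(v)$. The Fock space $\mathcal F$ has a $K$-basis $s(\lambda)$ indexed by partitions, and a bar involution recalled in §2. The canonical basis vectors $G(\lambda)$ and $G^-(\lambda)$ are the unique bar-invariant vectors satisfying
$$
G(\lambda)\in s(\lambda)+\sum_\mu v\mathbb Z[v]\,s(\mu),\qquad
G^-(\lambda)\in s(\lambda)+\sum_\mu v^{-1}\mathbb Z[v^{-1}]\,s(\mu)
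\tag{1}
$$
[LT1, Theorem 4.1].

**The abacus.** An integer $i+nh$ with $0\le i<n$ lies on *runner* $i$ at *height* $h$. The $N$-bead abacus of $\lambda$ has *beads* at $\lambda_p+N-p$ for $1\le p\le N$. The other nonnegative integers are its *gaps*.

Let $\rho$ be an $n$-core whose abacus, for some $N$, has $m_j$ beads on runner $j$, where
$$
m_j-m_{j-1}\ge w-1\qquad(1\le j<n). \tag{2}
$$
This includes the core $\rho(w)$ of [LM]; see §5. Let $\mathcal P(\rho,w)$ be the set of partitions with $n$-core $\rho$ and $n$-weight at most $w$. Increasing $N$ by $n$ adds $1$ to each $m_j$, so we may assume $N\ge|\rho|+nw$ and $m_0\ge w$.

For $\lambda\in\mathcal P(\rho,w)$, write the heights of the beads on runner $j$ as $\lambda^j_p+m_j-p$, for $1\le p\le m_j$. The *$n$-quotient* $\boldsymbol\lambda=(\lambda^0,\dots,\lambda^{n-1})$ then runs through all $n$-tuples of partitions of total size at most $w$. The *$n$-sign* is $\varepsilon(\lambda)=(-1)^L$, where $L$ is the total leg length of the rim $n$-hooks removed in passing from $\lambda$ to $\rho$.

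**Symmetric functions.** Let $\mathcal S$ be the $K$-algebra of symmetric functions in $n$ separate alphabets $A_0,\dots,A_{n-1}$. It has the basis $s_{\boldsymbol\lambda}=\prod_j s_{\lambda^j}(A_j)$. Linear combinations of alphabets are defined on power sums by
$$
p_k\Big(\sum_i c_i(v)A_i\Big)=\sum_i c_i(v^k)\,p_k(A_i).
$$
Put $P_j=A_j+v^{-1}A_{j-1}+\dots+v^{-j}A_0$, with $A_j=P_j=0$ for $j<0$, and define
$$
\psi_{\boldsymbol\lambda}=\prod_{j=0}^{n-1}s_{\lambda^j}(P_j),\qquad
\eta_{\boldsymbol\lambda}=\prod_{j=0}^{n-1}s_{\lambda^j}(A_j-vA_{j-1}).
$$
The linear map $\Phi\colon s(\lambda)\mapsto\varepsilon(\lambda)s_{\boldsymbol\lambda}$ identifies the span of the $s(\lambda)$, $\lambda\in\mathcal P(\rho,w)$, with the part of $\mathcal S$ of degree at most $w$.

**Theorem** (Leclerc–Miyachi [LM, Theorem 8]). *For every $\lambda\in\mathcal P(\rho,w)$,*
$$
G(\lambda)=\varepsilon(\lambda)\,\Phi^{-1}(\eta_{\boldsymbol\lambda}),\qquad
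G^-(\lambda)=\varepsilon(\lambda)\,\Phi^{-1}(\psi_{\boldsymbol\lambda}).
$$

### Earlier work

Chuang and Tan [CT] independently obtained the formula for $G(\lambda)$ when $\lambda$ is $n$-regular, under a weaker "locally small" hypothesis. Tan [T] extended the range of such formulas further. James, Lyle and Mathas [JLM] computed the corresponding decomposition numbers of Hecke and $q$-Schur algebras, also in positive characteristic in the abelian defect case. Lyle [L] proved a higher level analogue.

The simplest proof of the full theorem that I know is the one in [LM]. It computes the action of $n-1$ families of products of divided powers of Chevalley generators. This needs an "elementary but tedious calculation" of exponents, which is omitted there (Proposition 14). It also uses the ribbon formula for the Heisenberg action and a lemma of Chuang and Kessar on the shapes of ribbons. The methods of [JLM] and [L] rest on similar induction operators.

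### What is new

The theorem is known, and the contribution of this paper is the proof. We start from the empty wedge and alternate two operations: adjoin a full runner, then apply a Schur function to all the beads present so far. Both preserve bar-invariance, and after $n$ rounds the result is $G^-(\lambda)$, up to sign. A one-line identity of alphabets then gives $G(\lambda)$.

The proof uses no quantum group action, divided powers or ribbon tableaux, and it treats regular and singular partitions alike. From Fock space theory it needs only the definition of the bar involution and the uniqueness in (1). The commutation properties of the involution used in [LM] are themselves consequences of this definition [LT1, Theorem 3.2].

The ingredients have antecedents. The operators $B_k$ below come from [KMS], and Schur functions in them occur in the Leclerc–Thibon analogue of Steinberg's tensor product theorem [LT1, LT2]. Full runners occur in Fayers's runner removal theorems [F1, F2]. Related straightening arguments appear in [KMS], [F2] and [I]. We use neither the tensor product theorem nor runner removal.

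## 2. Wedges

Put $t=-v^{-1}$. The wedge algebra $\Lambda$ is the $K$-algebra generated by *letters* $u_a$, $a\in\mathbb Z$. Writing $[a,b]=u_au_b-t\,u_bu_a$, its relations are
$$
u_au_b+u_bu_a=0\qquad\text{if } a\equiv b \pmod n, \tag{R1}
$$
$$
[a,b]+[b-d,a+d]=0\qquad\text{if } b-a\equiv d\pmod n,\quad 0<d<n. \tag{R2}
$$
These are the relations of [KMS, §1.3] with $q=v^{-1}$. Iterating them gives the straightening rules of [LT1, §2]. The *height* of a word is the sum of the heights of its letters.

For a word $x=u_{a_1}\cdots u_{a_r}$, let $\alpha(x)$ be the number of pairs of its letters lying on different runners. Set
$$
\overline{x}=(-1)^{\binom r2}\,v^{\alpha(x)}\,u_{a_r}\cdots u_{a_1}, \tag{3}
$$
and extend semilinearly, with $\overline v=v^{-1}$. This is well defined on $\Lambda$, because semilinear reversal fixes (R1) and sends $[a,b]$ to $v[a,b]$.

Let $U(\lambda)=u_{\lambda_1+N-1}\,u_{\lambda_2+N-2}\cdots u_{\lambda_N}$ be the decreasing product of the beads of $\lambda$. The Fock space consists of semi-infinite wedges, and its bar involution is defined, for $|\lambda|\le N$, by
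$$
s(\lambda)=U(\lambda)\,u_{-1}u_{-2}\cdots,\qquad
\overline{s(\lambda)}=\overline{U(\lambda)}\,u_{-1}u_{-2}\cdots \tag{4}
$$
(see [LT1, §3] and [LT2]; we have shifted all indices by $N-1$, which does not affect the relations). So it suffices to check bar-invariance in $\Lambda$.

For $k\ge1$, let $B_k$ be the derivation of $\Lambda$ with $B_k(u_a)=u_{a+nk}$. It is well defined, since it sends the relation for $(a,b)$ to the sum of those for $(a+nk,b)$ and $(a,b+nk)$. The $B_k$ commute with each other and, by (3), with the bar map.

For a symmetric function $f$, let $f(B)$ be the operator obtained by substituting $B_k$ for $p_k$. Schur functions are polynomials in the $p_k$ with rational coefficients, so **every $s_\nu(B)$ preserves bar-invariance**.

## 3. Adjoining a full runner

For $0\le j<n$ and $m\ge0$, put $R_j(m)=u_{j+n(m-1)}\cdots u_{j+n}\,u_j$.

**Lemma 1.** *If $a=i+nh$ with $0\le i<j$ and $0\le h\le m$, then*
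$$
u_a\,R_j(m)=t^{\,m-2h}\,R_j(m)\,u_a .
$$

*Proof.* Let $b<c$ lie on different runners, one of which is $j$. Suppose $x\in\Lambda$ satisfies $u_ex=0$ for every $e$ on runner $j$ with $b<e<c$. We claim that
$$
u_bu_c\,x=t\,u_cu_b\,x. \tag{5}
$$
If $c-b<n$, then (R2) reads $2[b,c]=0$. Otherwise let $d$ be the remainder of $c-b$ modulo $n$. Then $b<b+d<c-d<c$, and the inner pair lies on the same two runners as the outer pair. By induction on $c-b$,
$$
u_{b+d}u_{c-d}\,x=t\,u_{c-d}u_{b+d}\,x .
$$
One side vanishes by the hypothesis on $x$, so both do. Now (R2) gives (5).

The letters of $R_j(m)$ anticommute, so we may reorder them by decreasing distance from $a$. This changes both sides of the lemma by the same sign. Since $0\le h\le m$, every position on runner $j$ strictly between $a$ and a given letter now occurs to the right of that letter. A repeated letter in a word on one runner gives zero, so (5) lets $u_a$ pass the letters one at a time, from left to right. Each of the $m-h$ letters greater than $a$ contributes $t$, and each of the $h$ smaller letters contributes $t^{-1}$. ∎

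**Lemma 2.** *Let $z$ be a linear combination of words of length $r$ and height $H$, whose letters lie on runners $0,\dots,j-1$ at heights between $0$ and $m$ inclusive. If $z$ is bar-invariant, so is $v^H R_j(m)\,z$.*

*Proof.* Write $R=R_j(m)$. By (3) and (R1), $\overline R=R$. By Lemma 1, $zR=t^{mr-2H}Rz$. Since $R$ and $z$ share no runner, (3) gives
$$
\overline{Rz}=(-v)^{mr}\,\overline z\,\overline R=t^{-mr}\,zR=v^{2H}Rz .
$$
Multiply both sides by $v^{-H}$. ∎

## 4. Proof of the theorem

Write $R_j=R_j(m_j)$. Define a $K$-linear map $\Theta_j$ from the symmetric functions in $A_0,\dots,A_j$ to $\Lambda$ by
$$
\Theta_j\big(f_0(A_0)\cdots f_j(A_j)\big)
= v^{\sum_i (j-i)h_i}\,\big(f_j(B)R_j\big)\cdots\big(f_0(B)R_0\big).
$$
Here the $f_i$ are homogeneous, and $h_i=\binom{m_i}{2}+\deg f_i$ is the height of the words in $f_i(B)R_i$. We also put $\Theta_{-1}(1)=1$ and $\Theta=\Theta_{n-1}$.

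### Step 1. The map $\Theta$ is $\Phi^{-1}$, up to a global sign

Let $\lambda\in\mathcal P(\rho,w)$. We first note that

> $(*)$ if $i<j$, then every bead of $\lambda$ on runner $i$ is smaller than every gap on runner $j$.

Indeed, the largest such bead has height $m_i-1+\lambda^i_1$, and the smallest such gap has height $m_j-\ell(\lambda^j)$, where $\ell$ denotes the number of parts. The first height is at most the second, because $\lambda^i_1+\ell(\lambda^j)\le w\le m_j-m_i+1$.

Let $W_j$ be the decreasing product of the beads on runner $j$. Its height is $h_j=\binom{m_j}2+|\lambda^j|$. By (R1), the assignment
$$
\det\big(x_p^{\,a_q}\big)_{1\le p,q\le m_j}\longmapsto u_{j+na_1}\cdots u_{j+na_{m_j}}
$$
defines a linear map on alternating polynomials, and it turns multiplication by $p_k$ into $B_k$. The definition of a Schur function as a quotient of alternants [M, I.3] therefore says that $W_j=s_{\lambda^j}(B)R_j$.

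Let $U_j$ be the decreasing product of the beads on runners $0,\dots,j$. In $U_j$, move each letter on a runner $i<j$ to the right of all the letters on runner $j$, starting with the smallest. When a letter of height $h$ is moved, the letters it must pass form exactly $R_j(h)$, by $(*)$. Lemma 1 with $m=h$ gives a factor $t^{-h}=(-v)^h$. Hence $U_j=(-v)^{h_0+\dots+h_{j-1}}\,W_jU_{j-1}$, and so
$$
U(\lambda)=(-v)^{\sum_i(n-1-i)h_i}\,W_{n-1}\cdots W_0
=(-1)^{\sum_i(n-1-i)h_i}\,\Theta(s_{\boldsymbol\lambda}).
$$

It remains to identify the sign. Removing a rim $n$-hook moves a bead from $i+n(h+1)$ to a gap at $i+nh$, and its leg length is the number of beads in between. By $(*)$, the intermediate positions on runners $j>i$ are beads, and those on runners $j<i$ are gaps. So the leg length is $n-1-i$, and $\varepsilon(\lambda)=(-1)^{\sum_i(n-1-i)|\lambda^i|}$. Therefore
$$
\Theta(s_{\boldsymbol\lambda})=\pm\,\varepsilon(\lambda)\,U(\lambda), \tag{6}
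$$
with a sign independent of $\lambda$.

### Step 2. The vector $\Theta(\psi_{\boldsymbol\lambda})$ is bar-invariant

The Leibniz rule gives
$$
B_k\,\Theta_j(f)=\sum_{i\le j}v^{-(j-i)k}\,\Theta_j\big(p_k(A_i)f\big)=\Theta_j\big(p_k(P_j)f\big).
$$
So $\Theta_j$ turns multiplication by $s_\nu(P_j)$ into $s_\nu(B)$. Also, if $f$ is homogeneous and does not involve $A_j$, then by definition $\Theta_j(f)=v^HR_j\,\Theta_{j-1}(f)$, where $H=\deg f+\sum_{i<j}\binom{m_i}2$ is the height of $\Theta_{j-1}(f)$.

Consequently the elements $z_j=\Theta_j\big(s_{\lambda^0}(P_0)\cdots s_{\lambda^j}(P_j)\big)$ satisfy
$$
z_{-1}=1,\qquad z_j=s_{\lambda^j}(B)\big(v^{H}R_j\,z_{j-1}\big), \tag{7}
$$
where $H$ is the height of $z_{j-1}$.

The words in $z_{j-1}$ all have length $m_0+\dots+m_{j-1}$. They arise from $R_{j-1}\cdots R_0$ by raising heights by a total of at most $w$. A letter on runner $i<j$ thus has height between $0$ and $m_i-1+w$, which is at most $m_j$ by (2). So Lemma 2 applies at each stage of (7). Since $s_{\lambda^j}(B)$ preserves bar-invariance, every $z_j$ is bar-invariant. In particular, so is $z_{n-1}=\Theta(\psi_{\boldsymbol\lambda})$.

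### Step 3. The vector $\Theta(\eta_{\boldsymbol\lambda})$ is bar-invariant

Since $A_j=P_j-v^{-1}P_{j-1}$, we have
$$
p_k(A_j-vA_{j-1})=p_k(P_j)-(v^k+v^{-k})\,p_k(P_{j-1})+p_k(P_{j-2}).
$$
Thus $\eta_{\boldsymbol\lambda}$ is a polynomial in the $p_k(P_j)$ with coefficients in $\mathbb Q[v+v^{-1}]$. Expanding products of power sums in Schur functions, it is a $\mathbb Q[v+v^{-1}]$-linear combination of the $\psi_{\boldsymbol\mu}$ of the same degree. Now apply Step 2.

### Conclusion

By (4), (6) and Steps 2 and 3, the vectors $\varepsilon(\lambda)\Phi^{-1}(\eta_{\boldsymbol\lambda})$ and $\varepsilon(\lambda)\Phi^{-1}(\psi_{\boldsymbol\lambda})$ are bar-invariant. Recall the standard identities [M, I.3 and I.5]
$$
s_\nu(X+Y)=\sum_{\alpha,\beta}c^\nu_{\alpha\beta}\,s_\alpha(X)s_\beta(Y),\qquad
s_\alpha(v^kX)=v^{k|\alpha|}s_\alpha(X),\qquad
s_\alpha(-X)=(-1)^{|\alpha|}s_{\alpha'}(X), \tag{8}
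$$
where the integers $c^\nu_{\alpha\beta}$ are the Littlewood–Richardson coefficients. They show that the coefficients of $\eta_{\boldsymbol\lambda}$ on the basis $s_{\boldsymbol\mu}$ lie in $\mathbb Z[v]$, and those of $\psi_{\boldsymbol\lambda}$ in $\mathbb Z[v^{-1}]$. Setting $v=0$ in the first, or $v^{-1}=0$ in the second, leaves $s_{\boldsymbol\lambda}$. So the two vectors satisfy (1), and they equal $G(\lambda)$ and $G^-(\lambda)$ respectively. ∎

## 5. Conventions and explicit coefficients

**The core $\rho(w)$.** In [LM, Definition 1], this core is specified by integers $a_1,\dots,a_n$, the first gap on their runner $i$ being at $i+na_i$. For the values given there, these gaps form an arithmetic progression with difference $n(w-1)+1$. They are taken in the order $i=1,\dots,n$ if $n$ or $w$ is odd, and in the order $i=\frac n2+1,\dots,n,1,\dots,\frac n2$ otherwise.

Our positions are theirs plus $N-1$. Choose $N$ so that the smallest of these gaps lies on runner $0$. Then $m_j=m_0+j(w-1)$, so (2) holds. The largest bead of $\rho$ lies on runner $n-1$, so $\rho+(n)$ has quotient $(\emptyset,\dots,\emptyset,(1))$. This is the normalisation of [LM, §6.1].

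**The coefficients.** Write $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)s(\lambda)$ and $G^-(\lambda)=\sum_\mu e_{\lambda\mu}(-v^{-1})s(\mu)$. For $\lambda,\mu\in\mathcal P(\rho,w)$ of the same size, put $\Delta(\lambda,\mu)=\sum_j j\,(|\lambda^j|-|\mu^j|)$. Step 1 gives $\varepsilon(\lambda)\varepsilon(\mu)=(-1)^{\Delta(\lambda,\mu)}$. Expanding the theorem by (8) therefore recovers [LM, Corollary 10]:
$$
d_{\lambda\mu}(v)=v^{\Delta(\mu,\lambda)}\sum\ \prod_{j=0}^{n-1}c^{\mu^j}_{\alpha^j\beta^j}\,c^{\lambda^j}_{\beta^j(\alpha^{j+1})'},
\qquad
e_{\lambda\mu}(v)=v^{\Delta(\lambda,\mu)}\sum\ \prod_{k=0}^{n-1}c^{\lambda^k}_{\alpha_0^k,\dots,\alpha_k^k}\,c^{\mu^k}_{\alpha_k^k,\dots,\alpha_k^{n-1}} .
$$
The first sum is over partitions $\alpha^0,\dots,\alpha^n,\beta^0,\dots,\beta^{n-1}$ with $\alpha^0=\alpha^n=\emptyset$. The second is over families of partitions $(\alpha_i^j)_{0\le i\le j<n}$. Here $c^\nu_{\gamma_1,\dots,\gamma_r}$ is the coefficient of $s_\nu$ in $s_{\gamma_1}\cdots s_{\gamma_r}$.
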